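\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ci}[1]{\mathscr{C}^{#1}_{\mathrm{ie}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The biharmonic heat operator on general edge manifolds]
{The biharmonic heat operator on general edge manifolds and the lifespan of
Cahn-Hilliard solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
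We prove sharp estimates for the biharmonic heat operator on a manifold with
incomplete edge singularities, with no assumption on the spectra of the fibres.
We characterize the edge metrics for which it maps into Vertman's spaces of
continuously differentiable functions, and obtain short time existence for
semi-linear fourth order equations for every edge metric. We then show that all
solutions of the Cahn-Hilliard equation are global in dimensions up to eight,
whereas in every sufficiently large dimension there is an edge manifold on which
a solution blows up in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the biharmonic heat operator $e^{-t\Delta^2}$ on a
manifold $(M^m,g)$ with incomplete edge singularities, together with the
Cahn-Hilliard equation
\begin{equation}\label{CH}
\partial_tu+\Delta(\Delta u+u^3-u)=0,\qquad u(0)=u_0 .
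\end{equation}
Throughout, $\Delta\ge0$ is the Friedrichs Laplacian and $u$ is real valued.
Thus \eqref{CH} has the physical, defocusing sign. It is the $H^{-1}$ gradient
flow of the energy $\int\frac12|du|^2+\frac14(u^2-1)^2$.
\medskip

Vertman \cite{Ver} gave a microlocal construction of the biharmonic heat kernel,
and derived from it mapping properties and short time existence for semi-linear
equations. He requires the metric to be \emph{admissible}: the boundary
fibration is a Riemannian submersion, its fibres $F$ are isospectral, their
first non-zero eigenvalue exceeds $\dim F$, and $g$ agrees with its model to
second order. Our first aim is to remove these conditions. None of them is needed
for short time existence. For the full mapping theorem the eigenvalue condition
alone is necessary and sufficient. In place of a complete expansion of the
kernel we prove estimates with the exact exponent at each point of the edge.
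\medskip

The closest elliptic result is due to Akutagawa, Carron and Mazzeo
\cite[Theorem A]{ACM}, who find the H\"older exponent of solutions on general
stratified spaces, with a logarithmic loss in the Lipschitz case. Like them, we
compare energies with the tangent cone. For simple edges our comparison has no
such loss. Under a lower Ricci bound, Lipschitz continuity of eigenfunctions is
known from \cite{BKMR}.
\medskip

Our second aim is to decide whether the short time solutions of \eqref{CH} are
global. For isolated conical singularities, local solutions were constructed by
Roidos and Schrohe \cite{RoSc}, and Lopes and Roidos \cite{LoRo} proved that
they are global if $m\le3$. On $\R^m$, \'Alvarez-Caudevilla and Galaktionov
\cite{AlGa} treat the energy subcritical and critical range, which for the cubic
term is $m\le4$, and leave open whether blowup can occur beyond it. We prove
global existence on every edge manifold of dimension $m\le8$. We also show that
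global existence is false in large dimensions, even for admissible metrics. To
our knowledge this is the first example of blowup for \eqref{CH}. Blowup for
defocusing dispersive equations has been obtained by other methods, see
\cite{MRRS} and the discretely self-similar solutions of \cite{CIP}.
\medskip

We do not determine the smallest dimension in which blowup occurs. Our example
blows up at the singular stratum, and the question remains open for smooth
manifolds of dimension $m\ge9$.

\section{Preliminaries and statement of the main results}

\subsection{Incomplete edge metrics}

Let $M$ be the interior of a compact connected manifold $\widetilde M$ whose
boundary is the total space of a fibration $\phi:\partial M\to B^b$ with
connected fibre $F^f$, $f\ge1$. Let $x$ be a boundary defining function, and let
$y$ and $z$ be local coordinates on $B$ and $F$. The edge vector fields are
generated locally by
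\begin{equation}\label{gen}
x\partial_x,\qquad x\partial_{y_i},\qquad \partial_{z_i}.
\end{equation}

\begin{defn}
An \emph{edge metric} is a smooth metric on $M$ which near $\partial M$ equals
$dx^2+x^2g^F+\phi^*g^B+h$. Here $g^B$ is a metric on $B$, and $g^F$ is a smooth
symmetric tensor on $\partial M$ that is positive on the fibres. We assume
$|h|=O(x^\delta)$ for some $\delta\in(0,1]$, and that the coefficients of $h$ in
the coframe $dx,dy,x\,dz$ have bounded edge derivatives of all orders.
\end{defn}

Let $\lambda_1(y)$ be the first non-zero eigenvalue of the fibre over $y$.
Define $\gamma(y)>0$ and $\nu(y)$ by
$$
\gamma(\gamma+f-1)=\lambda_1,\qquad \nu=\min\{1,\gamma\},
$$
and extend $\nu$ continuously from a collar to $M$, with values in $(0,1]$.
We call $u$ \emph{edge smooth} if $x^l|\nabla^lu|$ is bounded for all $l\ge0$.
The ball $W_p$ of radius $c\,x(p)$ about $p$, rescaled to unit size, has
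uniformly bounded geometry. So interior elliptic estimates hold uniformly on
these balls.

The volume is Ahlfors $m$-regular, and the scale invariant Poincar\'e inequality
and the Sobolev inequality hold \cite[\S3.1]{ACM}. By \cite{Stu} the kernel of
$e^{-t\Delta}$ is therefore continuous on the metric completion, and
\begin{equation}\label{gauss}
0\le e^{-t\Delta}(p,q)\le Ct^{-m/2}e^{-c\,d(p,q)^2/t},\qquad 0<t\le1 .
\end{equation}

\subsection{Banach spaces}

Let $\Ci0$ consist of the continuous functions on $\widetilde M$ that are
constant on each fibre of $\partial M$. Fix a finite atlas. Let $V,W$ run over
the fields \eqref{gen}, and over the coordinate fields in interior charts. As in
\cite{Ver} we put
$$
\D_0=\{\Delta\},\qquad \D'=\{\Delta,V,VW\},\qquad
\D=\{\Delta,x^{-1}V,x^{-1}VW\}.
$$
The space $\Ci{2k}(\D)$ consists of those $u\in\Ci0$ for which, in each chart,
$X\Delta^ju$ is continuous up to $x=0$ with boundary values independent of $z$,
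for all $X\in\D$ and $j<k$. Derivatives are taken in the sense of distributions
on $M$, and the norm is the sum of the supremum norms. The spaces for $\D_0$ and
$\D'$ are defined in the same way.

Since $f\ge1$, there are cutoffs $\chi_i\in C_0^\infty(M)$ with $\chi_i\to1$ and
$\|d\chi_i\|_2\to0$. Testing with $\chi_i^2u$ shows that a bounded $u$ with
$\Delta u\in L^2$ lies in the Friedrichs domain. In particular $\Delta^k$
commutes with $S_t:=e^{-t\Delta^2}$ on $\Ci{2k}(\D_0)$.

\subsection{Statement of the main results}

In the following statements $g$ is an arbitrary edge metric, $k\in\N_0$, and
the estimates refer to $0<t\le1$.

\begin{thm}\label{kernel}
Let $H$ be the kernel of $S_t$. Put $r=t^{1/4}$ and
$\mathcal G=r^{-m}\exp(-c(d(p,q)/r)^{4/3})$. For $j\ge0$ and $l\ge1$,
$$
|\Delta^jH(t,p,q)|\le Cr^{-2j}\mathcal G,\qquad
|\nabla_p^l\Delta^jH(t,p,q)|\le
Cr^{-2j-l}\Bigl(1+\frac r{x(p)}\Bigr)^{l-\nu(p)}\mathcal G .
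$$
If $o\in B$ and $\gamma(o)\le1$, then $\nu$ cannot be replaced near $o$ by any
number larger than $\nu(o)$.
\end{thm}

\begin{thm}\label{mapping}
\begin{enumerate}
\item $S_t:\Ci{2k}(\D_0)\to\Ci{2k+2}(\D')$ has norm $O(t^{-1/2})$, and $S_t$ is
a strongly continuous semigroup on $\Ci{2k}(\D')$.
\item $\nabla S_tu$ is bounded for all $u\in\Ci{2k}(\D_0)$ if and only if
$\lambda_1\ge f$ on $B$. In that case $x^{-1}VS_t$ and $x^{-1}VWS_t$ have norms
$O(t^{-1/4})$ and $O(t^{-1/2})$ on $L^\infty$.
\item $S_t$ maps $\Ci{2k}(\D_0)$ into $\Ci{2k+2}(\D)$ if and only if
$\lambda_1>f$ on $B$. In that case its norm is $O(t^{-1/2})$.
\end{enumerate}
The exponent $1/2$ in \textup{(1)} and \textup{(3)} cannot be lowered for any
metric.
\end{thm}

For admissible metrics, the mapping property in (3) is stated in the arXiv
version of \cite{Ver} with the weight $t^{-1/4}$. By the last assertion, that
weight has to be corrected to $t^{-1/2}$.

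Solutions of evolution equations are understood in the mild sense, that is,
through Duhamel's formula.

\begin{thm}\label{short}
Let $Q:\Ci{2k+2}(\D')\to\Ci{2k}(\D_0)$ be Lipschitz on bounded sets, and let
$u_0\in\Ci{2k+2}(\D')$. Then $\partial_tu+\Delta^2u=Q(u)$, $u(0)=u_0$, has a
unique solution $u\in C([0,T],\Ci{2k+2}(\D'))$, where $T>0$ is bounded below in
terms of the norm of $u_0$. If $\lambda_1>f$ on $B$, then also
$u\in C((0,T],\Ci{2k+2}(\D))$.
\end{thm}

\begin{thm}\label{global}
For $u_0\in\Ci0$, equation \eqref{CH} has a unique maximal solution
$u\in C([0,T),\Ci0)$. For $t>0$ it is smooth, and
$|\nabla^lu|+|\nabla^l\Delta u|=O(x^{\nu-l})$ for all $l\ge1$. If $\lambda_1>f$
on $B$, then $u(t)\in\Ci4(\D)$ for $t>0$. If $m\le8$, then $T=\infty$.
\end{thm}

\begin{thm}\label{blowup}
For every sufficiently large $m$ there are an admissible edge manifold $(M^m,g)$
and $u_0\in\Ci4(\D)$ such that the solution of \eqref{CH} has $T<\infty$ and
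$$
c(T-t)^{-1/4}\le\|u(t)\|_\infty\le C(T-t)^{-1/4}.
$$
\end{thm}

\section{Estimates for the biharmonic heat kernel}

\subsection{Comparison with the model edge}

Fix $o\in B$ and write $\nu=\nu(o)$. Trivialize $\phi$ near $o$, with
coordinates $y$ that are centred and orthonormal at $o$. The model edge
$\R^b\times\mathscr C(F)$ carries the metric $g_o=|dy|^2+dx^2+x^2g^F_o$. Put
$B_r=\{x^2+|y|^2<r^2\}$. On $B_r$ we have $|g-g_o|\le Cr^\delta$, uniformly in
$o$. Using $g_o$, define
$$
[u]_r=r^{1-\nu}\Bigl(\frac1{|B_r|}\int_{B_r}|du|^2\Bigr)^{1/2}.
$$
Let $\mathcal H_o$ be the finite dimensional space of $g_o$-harmonic functions
of locally finite energy that are homogeneous of degree $\nu$. On $\mathcal H_o$
the Hilbert norm $[\,\cdot\,]_r$ does not depend on $r$.

\begin{lemma}\label{camp}
Let $r$ be small and let $u\in W^{1,2}(B_r)$ satisfy $|\Delta u|\le A$. Then
$$[u]_\varrho\le C([u]_r+Ar^{2-\nu}),\qquad\varrho\le r.$$
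There is $\pi_ou\in\mathcal H_o$, linear in $u$, with $[u-\pi_ou]_\varrho\to0$
as $\varrho\to0$, and
\begin{equation}\label{coef}
[\pi_ou-v]_r\le C([u-v]_r+r^\delta[u]_r+Ar^{2-\nu})\quad
\text{for all }v\in\mathcal H_o .
\end{equation}
If $\gamma>1$ on $B$, then $\pi_ou$ is a linear function of $y$, and the rate of
convergence is uniform in $o$.
\end{lemma}

\begin{proof}
A $g_o$-harmonic function of finite energy is a sum of homogeneous ones of
non-negative degrees. These are mutually orthogonal for each
$[\,\cdot\,]_\varrho$. By difference quotients, $\partial_y$ maps a homogeneous
harmonic function to another one, of degree lower by one. Each of them is
therefore a polynomial in $y$ whose leading coefficients are homogeneous
harmonic functions on $\mathscr C(F)$. So the degrees form a discrete subset of
$\N_0\cup[\gamma(o),\infty)$, and every positive degree equals $\nu$ or is at
least $\nu+\sigma$, for some $\sigma>0$. If $\gamma(o)>1$, then $\mathcal H_o$
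consists of the linear functions of $y$, and we may take
$\sigma=\min\{1,\gamma(o)-1\}$.

Let $\Pi_\varrho$ be the $[\,\cdot\,]_\varrho$-orthogonal projection onto
$\mathcal H_o$. Let $v$ be the $g_o$-harmonic function on $B_\varrho$ with the
boundary values of $u$. Testing with $u-v$ gives
$$[u-v]_\varrho\le CE_\varrho,\qquad
E_\varrho:=\varrho^\delta[u]_\varrho+A\varrho^{2-\nu}.$$
By orthogonality and minimality,
$[v]_{\varrho/2}\le[v]_\varrho\le[u]_\varrho$. Moreover
$\Pi_{\varrho/2}v=\Pi_\varrho v$, and the seminorm of $v-\Pi_\varrho v$ drops by
a factor $2^{-\sigma}$ when $\varrho$ is halved. Hence
\begin{gather*}
[u]_{\varrho/2}\le[u]_\varrho+CE_\varrho,\qquad
[\Pi_{\varrho/2}u-\Pi_\varrho u]_\varrho\le CE_\varrho,\\
[u-\Pi_{\varrho/2}u]_{\varrho/2}\le
2^{-\sigma}[u-\Pi_\varrho u]_\varrho+CE_\varrho .
\end{gather*}
Iterate along $\varrho=2^{-i}r$. Since $\prod(1+C\varrho^\delta)$ converges, the
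first inequality gives the bound on $[u]_\varrho$. Then $E_\varrho$ decays
geometrically, and the other two inequalities give the remaining claims with
$\pi_ou=\lim\Pi_\varrho u$.
\end{proof}

If $p$ is near the edge and lies over $o$, then $W_p\subset B_{2x}$ with
$x=x(p)$. Interior estimates give, for $l\ge1$,
\begin{equation}\label{interior}
x^l|\nabla^lu(p)|\le Cx^\nu[u]_{2x}
+Cx^2\sum_{i\le l}\sup_{W_p}x^i|\nabla^i\Delta u| .
\end{equation}

\begin{cor}\label{reg}
Let $u\in\Ci2(\D_0)$ and let $\Delta u$ be edge smooth. Then
$|\nabla^lu|=O(x^{\nu-l})$ for $l\ge1$. If $\gamma>1$ on $B$, then
$u\in\Ci2(\D)$, and $\partial_xu$ and $x^{-1}\partial_zu$ vanish at $x=0$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{camp} and \eqref{interior}. Let
$\gamma>1$ and write $\pi_ou=a(o)\cdot y$. On the rescaled ball $W_p$, the
gradient of $x(p)^{-1}(u-\pi_ou)$ is bounded in every $C^l$. It tends to zero in
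$L^2$ as $x(p)\to0$, uniformly in $o$, and by interpolation it does so in every
$C^l$. Thus each of $x^{-1}Vu$ and $x^{-1}VWu$ converges uniformly as $x\to0$,
either to $0$ or to a component of $a(y)$. The latter occurs only if a
$y$-derivative is present.
\end{proof}

\begin{lemma}\label{eigen}
Let $\gamma(o)\le1$, and let $v_0=x^{\gamma(o)}\varphi(z)\in\mathcal H_o$, where
$\varphi$ is a $\lambda_1(o)$-eigenfunction of the fibre. Then $\Delta$ has an
eigenfunction $\psi$ such that $\pi_o\psi$ is not orthogonal to $v_0$.
\end{lemma}

\begin{proof}
The functional $u\mapsto\langle\pi_ou,v_0\rangle$ is bounded on $\Ci2(\D_0)$.
The eigenfunctions span a dense subspace of this space. Indeed, by \eqref{gauss}
and $e^{-t\Delta}1=1$ we have $e^{-t\Delta}u\to u$ there, and the eigenfunction
expansion of $e^{-t\Delta}u$ converges there. So it suffices to show that the
functional is not zero.

Let $v$ be $v_0$ times a radial cutoff that equals $1$ on $B_r$ and is supported
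in $B_{2r}$. Then $(\Delta_{g_o}+1)v$ lies in $\Ci0$ and is $O(r^{\nu-2})$. Put
$u=(\Delta+1)^{-1}(\Delta_{g_o}+1)v$. By \eqref{gauss},
$\|u\|_\infty\le Cr^\nu|\log r|$, so $\Delta u=v-u$ is bounded on $B_r$
uniformly in $r$. Testing with $u-v$ gives
$\|u-v\|_{W^{1,2}}\le Cr^\delta\|v\|_{W^{1,2}}$, whence
$[u-v_0]_r\le Cr^\delta$. Now \eqref{coef} shows that $\pi_ou\to v_0$ as
$r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{kernel}}

We use the wave equation method of \cite{CGT}; see \cite{CoSi} for finite
propagation speed in this generality. Put $G(\xi)=\xi^{2j}e^{2\xi^2-\xi^4}$ and
$k_p=e^{-r^2\Delta}(p,\cdot)$. Then
$$\Delta^jH(t,p,q)=r^{-2j}\langle G(r\sqrt\Delta)k_p,k_q\rangle .$$
A contour shift gives $|\widehat G(\tau)|\le Ce^{-c|\tau|^{4/3}}$. Let
$d=d(p,q)$. By finite propagation speed, $G(r\sqrt\Delta)$ has norm at most
$Ce^{-c(d/r)^{4/3}}$ from $L^2(B(p,d/3))$ to $L^2(B(q,d/3))$. By \eqref{gauss}
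we have $\|k_p\|_2\le Cr^{-m/2}$, and the part of $k_p$ outside $B(p,d/3)$ gains
a factor $e^{-cd^2/r^2}$. This proves the first estimate, and also the
continuity of $\Delta^jH$ on the completion.

Let $u=\Delta^jH(t,\cdot,q)$. Within distance $Cr$ of $p$ we now know that
$|\Delta^iu|\le Cr^{-2i-2j}\mathcal G$ for each $i$, with a smaller $c$. If
$x(p)\ge cr$, interior estimates at scale $r$ give the second estimate.
Otherwise Caccioppoli's inequality and Lemma \ref{camp} give
$[u]_{2x}\le Cr^{-\nu-2j}\mathcal G$. By interior estimates, the last term of
\eqref{interior} is at most $C(x/r)^2r^{-2j}\mathcal G$. So \eqref{interior}
gives the second estimate.

If the estimate held near $o$ with an exponent $\nu'>\nu(o)$, every
eigenfunction would satisfy $|\nabla\psi|\le Cx^{\nu'-1}$ near $o$. Then
$[\psi]_\varrho\to0$ and $\pi_o\psi=0$, contrary to Lemma \ref{eigen}. \qed

\section{Mapping properties of the biharmonic heat operator}

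\begin{proof}[Proof of Theorem \ref{mapping}]
\emph{Bounds.} Since $\Delta$ commutes with $S_t$, we may take $k=0$. As
$\int\mathcal G\,dq\le C$, all the norm bounds follow from Theorem \ref{kernel}.
Note here that $\nu\equiv1$ if $\lambda_1\ge f$. The functions $VS_tu$ and
$VWS_tu$ are $O(x^\nu)$, so they lie in $\Ci0$. If $\lambda_1>f$, Corollary
\ref{reg} gives $S_tu\in\Ci2(\D)$.
\medskip

\emph{Sharpness.} An eigenfunction $\psi$ with eigenvalue $\lambda\ge1$ lies in
every $\Ci{2k}(\D_0)$, and $S_t\psi=e^{-t\lambda^2}\psi$. The norms in (1) and
(3) are therefore at least $c\lambda e^{-t\lambda^2}$. This is comparable to
$t^{-1/2}$ at $t=\lambda^{-2}$.

Now take $\psi$ from Lemma \ref{eigen}. If $\gamma(o)<1$ and $\nabla\psi$ were
bounded, then $[\psi]_\varrho\to0$, which is impossible. Suppose that
$\gamma(o)=1$ and $\psi\in\Ci2(\D)$. Then $\psi$ and $\partial_x\psi$ are
fibrewise constant at $x=0$, so $\psi(x,y,z)-\psi(x,y,z')=o(x)$. Hence
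$\pi_o\psi$ is independent of $z$ and thus orthogonal to $v_0$, again a
contradiction. This proves necessity in (2) and (3).
\medskip

\emph{Strong continuity.} On $\Ci0$ this follows from Theorem \ref{kernel} and
$S_t1=1$. Let $E^l$ be the space with norm
$\sum_{i\le l}\|x^i\nabla^iu\|_\infty$. It remains to show that $S_tu\to u$ in
$E^2$ for $u\in\Ci2(\D')$.

We claim that $S_t$ is uniformly bounded on $E^l$ for $l\le3$. Let
$\|u\|_{E^l}\le1$ and $x=x(p)$. If $x\le Cr$, Theorem \ref{kernel} gives
$|\nabla^lS_tu(p)|\le Cx^{-l}$. Otherwise cut $u$ off to $W_p$, and mollify at
scale $r$ with a kernel whose moments of orders $1$ and $2$ vanish. The result
$v$ is bounded, satisfies $|u-v|\le C(r/x)^l$ on $\frac12W_p$, and
$$|\nabla^lv|\le Cx^{-l},\qquad|\Delta^2v|\le Cx^{-l}r^{l-4}.$$
Write $S_tu=S_t(u-v)+v-\int_0^tS_\tau\Delta^2v\,d\tau$. By Theorem \ref{kernel},
$$
|\nabla^lS_tu(p)|\le Cr^{-l}\bigl((r/x)^l+e^{-cx/r}\bigr)+Cx^{-l}
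+Cx^{-l}r^{l-4}\int_0^t\tau^{-l/4}d\tau\le Cx^{-l}.
$$
This proves the claim. By interpolation, $S_tv\to v$ in $E^2$ for
$v\in E^3\cap\Ci0$. If $u\in\Ci2(\D')$, then $u$, $Vu$ and $VWu$ are uniformly
continuous for the metric $x^{-2}g$. Mollifying at a small multiple of the scale
$x$ therefore approximates $u$ in $E^2$ by elements of $E^3\cap\Ci0$.
\end{proof}

\section{Short and long time existence}

\subsection{Short time existence and regularity}

\begin{proof}[Proof of Theorem \ref{short}]
By Theorem \ref{mapping}(1), the map
$u\mapsto S_tu_0+\int_0^tS_{t-\tau}Q(u(\tau))\,d\tau$ acts on
$C([0,T],\Ci{2k+2}(\D'))$. On a fixed ball, its integral term has size and
Lipschitz constant $O(T^{1/2})$. The contraction principle applies. The last
claim follows from the same formula and Theorem \ref{mapping}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}, local part]
Since $\|\Delta S_t\|\le Ct^{-1/2}$ on $\Ci0$, the equation
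\begin{equation}\label{duh}
u(t)=S_tu_0-\int_0^t\Delta S_{t-\tau}(u^3-u)(\tau)\,d\tau
\end{equation}
has a unique local solution, which continues as long as it stays bounded. For
time regularity we use Angenent's parameter trick \cite{Ang}. The function
$u(\kappa t)$ solves \eqref{duh} with $S_{\kappa t}$ in place of $S_t$ and a
factor $\kappa$ in front of the integral. This equation depends smoothly on
$\kappa$ near $1$, because $\|\Delta^jS_t\|\le Ct^{-j/2}$. The implicit function
theorem gives $u\in C^\infty((0,T),\Ci0)$.

Pairing \eqref{duh} with eigenfunctions shows that $u_t$ has mean zero, and that
$\mu:=\Delta u+u^3-u$ differs from $-\Delta^{-1}u_t$ by the mean of $u^3-u$. The
operator $\Delta^{-1}=\int_0^\infty\Delta S_t\,dt$ is bounded on functions of
mean zero in $\Ci0$. Hence $u,\mu\in C^\infty((0,T),\Ci2(\D_0))$ and
$$\Delta u=\mu-u^3+u,\qquad\Delta\mu=-u_t .$$
Apply interior estimates to these equations and their time derivatives. By
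induction, all $\partial_t^iu$ and $\partial_t^i\mu$ are edge smooth. Corollary
\ref{reg} then applies to $u$ and $\mu$ and gives the derivative bounds. If
$\lambda_1>f$, it also gives $u,\mu\in\Ci2(\D)$ and $|du|^2\in\Ci0$. Then $u^3$,
and hence $\Delta u$, lies in $\Ci2(\D)$.
\end{proof}

\subsection{Global existence for $m\le8$}

We start from the standard estimate for the chemical potential $\mu$, see for
instance \cite{Mir}. It is scale invariant in dimension eight, where it has to
be supplemented by compactness.

\begin{proof}[Proof of Theorem \ref{global}, global part]
Suppose $T<\infty$ and work on $[T/2,T)$. Let $H^k$ be the Hilbert scale of
$(1+\Delta)^{1/2}$. Since $m\le8$, we have $H^1\subset L^{8/3}$ and
$L^{8/5}\subset H^{-1}$. The energy decreases, so $\|u\|_4$ and the mean of
$\mu$ are bounded. With $v=u_t=-\Delta\mu$ we have $\mu_t=\Delta v+(3u^2-1)v$.
Using $\|v\|_2^2=-\langle dv,d\mu\rangle$ we get
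$$
\tfrac12\tfrac d{dt}\|d\mu\|_2^2=-\|dv\|_2^2-3\|uv\|_2^2+\|v\|_2^2
\le-\tfrac12\|dv\|_2^2+\tfrac12\|d\mu\|_2^2 .
$$
Thus $\mu\in L^\infty H^1$ and $v\in L^2H^1$, so that $\mu\in L^2H^3$. For
$A\ge0$ put $u_A=(|u|-A)_+$. Testing $\Delta u+u^3=\mu+u$ with
$\operatorname{sign}(u)\,u_A^5$ gives
\begin{equation}\label{level}
\|u_A\|_8^3\le\|\mu+u\|_{L^{8/3}(\{|u|>A\})}.
\end{equation}
The case $A=0$ yields $u\in L^\infty L^8$. Hence $u^2v\in L^2L^{8/5}$ and
$\mu_t\in L^2H^{-1}$. Together with $\mu\in L^2H^3$ and $u_t\in L^2H^1$, this
implies $\mu+u\in C([T/2,T],H^1)$, including the endpoint $T$. So the functions
$|\mu+u|^{8/3}$ are uniformly integrable. Given $\eps>0$, \eqref{level} now
provides $A$ such that $\|u_A(t)\|_8\le\eps$ for all $t$.

We have $|u^3-u|\le C_A+Cu_A^3$. Since $m\le8$, Theorem \ref{kernel} gives
$\|\Delta S_\tau\|_{L^{8/3}\to L^\infty}\le C\tau^{-5/4}$ for $\tau\le T$. Let
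$Y(t)=\sup_{[T/2,t]}\|u\|_\infty$. Then Duhamel's formula gives
$$
Y\le C_A'+C\int_0^\infty\min\{\tau^{-1/2}Y^3,\tau^{-5/4}\eps^3\}\,d\tau
\le C'_A+C\eps^2Y,
$$
with $C$ independent of $\eps$. For small $\eps$ this bounds $Y$, which
contradicts the maximality of $T$.
\end{proof}

\section{A self-similar solution on a model cone}\label{sec-profile}

Let $K$ be a large integer, and put $N=4K+3$ and $\beta=N^{1/3}$. Let $F$ be the
torus $(\R/2\pi\mathbb Z)^{2N-1}$ with metric $(4N\beta)^{-1}\sum d\theta_i^2$.
Its first eigenvalue $4N\beta$ exceeds $\dim F$. On the exact cone
$\mathscr C(F)$, of dimension $2N$, consider functions of $s=x^2/4N$ and
$\theta=\theta_1$. On these,
$$
\Delta=-\frac sN\partial_s^2-\partial_s-\frac\beta s\partial_\theta^2,\qquad
\Delta(s^{-\alpha}e^{ij\theta})=D(\alpha,j)\,s^{-\alpha-1}e^{ij\theta},
$$
where $D(\alpha,j)=\beta j^2+\alpha(N-1-\alpha)/N$. With $\tau=-t>0$, the
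function
\begin{equation}\label{ustar}
u_*(t,s,\theta)=\tau^{-1/4}\,U\bigl(s/\sqrt\tau,\ \theta-\tfrac\omega2\log\tau\bigr)
\end{equation}
solves $\partial_tu+\Delta(\Delta u+u^3)=0$ if and only if
\begin{equation}\label{prof}
\Lambda U+\Delta(\Delta U+U^3)=0,\qquad
\Lambda=\tfrac14+\tfrac12(s\partial_s+\omega\partial_\theta).
\end{equation}

\begin{prop}\label{profile}
For all large $K$ there are $\omega\in\R$ and a real distributional solution
$U\ne0$ of \eqref{prof} on $\{s>0\}$ with $|U|\le C_K(1+s)^{-1/2}$.
\end{prop}

We write $U$ as a truncated expansion at $s=\infty$ plus a remainder. The
coefficients of the expansion generically grow like $k!$. The condition that
suppresses this growth is, up to small errors, a single complex cubic equation,
and the rotation speed $\omega$ adjusts its phase. The remainder is then found
by monotonicity, for which no pointwise smallness near the tip is needed.

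In this section the letters $y,z$ denote unknowns. All unknown functions are
real and contain only odd Fourier modes $j$ in $\theta$. We put
$\omega_0=\pi/\log\sqrt3$ and assume $|\omega|\le\omega_0+1$. Constants $c,C$
are independent of $N$ and $\omega$, and $o(1)$ refers to $N\to\infty$.

\subsection{The expansion at infinity}

Put $R^2=(4+8/\sqrt3)\beta$. For $a=(a_0,\dots,a_K)$ with $a_k\in H^1(S^1)$, let
$\|a\|=\sum\|a_k\|_{H^1}$ and
$(a^3)_k=\sum_{k_1+k_2+k_3=k}a_{k_1}a_{k_2}a_{k_3}$. Set
$$
P_0=s^{-1/2}\sum_{k=0}^K(R/s)^{2k}a_k(\theta-\omega\log s).
$$
Let $D_l$ be the Fourier multiplier $D(l+\frac12+i\omega j,j)$. For $l\le2K$ we
have $\operatorname{Re}D_l\ge\beta j^2+l/2$. The operator $\Lambda$ multiplies
the $k$-th term of $P_0$ by $-k$. Thus \eqref{prof} leads to the recursion
\begin{equation}\label{rec}
\begin{split}
D_{2k}a_k+(a^3)_k&=R^2(k+1)D_{2k+1}^{-1}a_{k+1},\qquad k<K,\\
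D_{2K}a_K+(a^3)_K&=z,
\end{split}
\end{equation}
which we have closed by a parameter $z\in L^2(S^1)$. Define the multipliers
$p_k=(R^{2k}k!)^{-1}\prod_{l<2k}D_l$. Solving downwards from $k=K$, we find that
\eqref{rec} is equivalent to
\begin{equation}\label{rec2}
a=-G(a^3)+G_Kz,\qquad
(G\zeta)_k=\sum_{n=k}^K\frac{p_k}{p_nD_{2n}}\zeta_n,\qquad
(G_Kz)_k=\frac{p_k}{p_KD_{2K}}z .
\end{equation}

\begin{lemma}\label{rank}
We have $\|G_Kz\|\le CN\|z\|_2$ and
$$G\zeta=\Gamma\cdot2\operatorname{Re}\bigl(\psi(\zeta)\varphi\,e^{i\theta}\bigr)+G'\zeta .$$
Here $\Gamma=e^{(c_1+o(1))\beta}$ is independent of $\omega$, and
$\|G'\|\le\Gamma e^{-2c_2\beta}$, for constants $0<4c_2<c_1$. The vector
$\varphi\in\mathbb C^{K+1}$ and the complex functional $\psi$ depend
continuously on $\omega$ and have norms at most $N^C$. Put
$\Phi=2\operatorname{Re}(\varphi e^{i\theta})$. Then
\begin{equation}\label{phase}
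\psi(\Phi^3)=\sigma\bigl(e^{-i\omega\log\sqrt3}+o(1)\bigr),
\end{equation}
where $\sigma\in[c,N^C]$ is independent of $\omega$.
\end{lemma}

\begin{proof}
We have $|p_{k+1}/p_k|\ge(\beta j^2+k)^2/(R^2(k+1))$. Since $R^2<9\beta$, this
is at least $2$ if $|j|\ge3$ or $k\ge20\beta$. In particular $G$ is uniformly
bounded on the modes $|j|\ge3$.

Now let $j=1$; the mode $j=-1$ is its conjugate. For $l=O(\beta)$ we have
$D_l=\beta+l+\frac12+i\omega+O(1/\beta)$, because $N=\beta^3$. Let $p_k^0>0$ be
the value of $p_k$ at $\omega=0$. For $k\le20\beta$ it follows that
\begin{equation}\label{pk}
p_k=p_k^0\,e^{i\omega\log(1+2k/\beta)}\bigl(1+O(1/\beta)\bigr),\qquad
\log\frac{p^0_{k+1}}{p^0_k}=q\Bigl(\frac{k+1}\beta\Bigr)+O(1/\beta),
\end{equation}
where
$$q(t)=\log\frac{(1+2t)^2}{(4+8/\sqrt3)\,t}.$$
The function $q$ has simple zeros at $t_-=1/\sqrt{12}$ and $t_+=3t_-$. It is
negative between them and positive elsewhere. Put $k_-=\lfloor\beta t_-\rfloor$,
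$k_0=\lfloor\beta/2\rfloor$ and $k_+=3k_-$. Up to bounded factors, $|p_k|$
increases until $k_-$, decreases until $k_+$, and then increases again. It at
least doubles at each step beyond $20\beta$, and $K/\beta\to\infty$. So
$|p_k|\le|p_K|$ for all $k$, which gives the bound on $G_K$.

Define $\Gamma=p^0_{k_-}/(\beta p^0_{k_+})$ and
$$
\varphi_k=1_{k\le k_0}\frac{p_k}{p^0_{k_-}},\qquad
\psi_n=1_{n>k_0}\frac{\beta p^0_{k_+}}{p_nD_{2n}},\qquad
\psi(\zeta)=\sum_{n\le K}\psi_n\zeta_{n,1},
$$
where $\zeta_{n,1}$ is the coefficient of $e^{i\theta}$ in $\zeta_n$. By
\eqref{pk} we have $c_1=-\int_{t_-}^{t_+}q>0$, as well as $|\psi_n|\le C$ and
$|\varphi_k|\le Ce^{-c(k-k_-)^2/\beta}$. The entries of $G$ with $k\le k_0<n$
are exactly $\Gamma\varphi_k\psi_n$. Its other entries are at most
$C\max\{p^0_{k_-}/p^0_{k_0},\,p^0_{k_0}/p^0_{k_+}\}\le\Gamma e^{-c\beta}$, since
$t_-<\frac12<t_+$. This bounds $G'$.

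Finally,
$$\psi(\Phi^3)=3\sum\psi_{k_1+k_2+k_3}\,\varphi_{k_1}\varphi_{k_2}\overline{\varphi}_{k_3}.$$
Let $\sigma$ be the value of this sum at $\omega=0$. There all terms are
non-negative, and the term $k_1=k_2=k_3=k_-$ is at least $c$. The terms with
some $|k_i-k_-|>\beta^{2/3}$ contribute $o(1)$ in total. By \eqref{pk}, each
remaining term is its value at $\omega=0$ times
$$(1+o(1))\exp\Bigl(-i\omega\log\frac{1+2t_+}{1+2t_-}\Bigr).$$
Since $(1+2t_+)/(1+2t_-)=\sqrt3$, this proves \eqref{phase}.
\end{proof}

Put $\eps=(\Gamma\sigma)^{-1/2}$. This is smaller than every power of $1/N$,
while $e^{-N}$ is smaller than every power of $\eps$. We shall take
$a=\eps(\rho\Phi+\tilde a)$, with parameters in the set
\begin{equation}\label{set}
\tfrac12\le\rho\le2,\qquad|\omega-\omega_0|\le1,\qquad
\|\tilde a\|\le e^{-c_2\beta},\qquad\|z\|_2\le\eps^2 .
\end{equation}
Then $\|a\|\le N^C\eps$. By \eqref{phase},
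$$
\Theta:=-\frac{\psi((\rho\Phi+\tilde a)^3)}{\rho\sigma}
=\rho^2e^{-i(\omega-\omega_0)\log\sqrt3}\,(1+o(1)).
$$
In particular $a\neq0$. Define
\begin{equation}\label{map1}
\rho'=\rho|\Theta|^{-1/2},\qquad
\omega'=\omega+\frac{\arg\Theta}{\log\sqrt3},\qquad
\tilde a'=\eps^{-1}\bigl(G_Kz-G'(a^3)\bigr).
\end{equation}
Then $\rho'=1+o(1)$, $\omega'=\omega_0+o(1)$ and
$\|\tilde a'\|\le N^C(\eps+e^{-2c_2\beta})$. So the new values again satisfy
\eqref{set}. If they equal the old values, then $\Theta=1$ and \eqref{rec2}
holds.

\subsection{The linear operator}

We use $L^p$ norms for the measure $(s/R)^Nds\,d\theta/(2\pi s)$, a multiple of
the Riemannian volume. Let $X$ be the Hilbert space with norm
$\|w\|_X^2=\|\Delta^{1/2}w\|_2^2+\|\Delta^{-1/2}w\|_2^2$, and let $X^*$ be its
dual for the $L^2$ pairing. Then $X\subset L^2\subset X^*$. On odd modes we have
$\Delta\ge\beta/s$, and so
\begin{equation}\label{hardy}
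\|\zeta\|_{X^*},\ \|\Delta^{-1}\zeta\|_{X^*}\le\|\Delta^{-1/2}\zeta\|_2
\le\|s^{1/2}\zeta\|_2 .
\end{equation}
As in \cite[\S3.1]{Ver} we diagonalize $\Delta$ by the Hankel transform. Let
$\nu_j^2=(N-1)^2+4N\beta j^2$ and $\xi=2\sqrt{Ns\lambda}$. For
$\zeta=\sum\zeta_j(s)e^{ij\theta}$ put
$$
\widehat\zeta_j(\lambda)=\frac{\lambda^{-i\omega j}}2\int_0^\infty
\xi J_{\nu_j}(\xi)\,(s/R)^{N/2}\zeta_j(s)\,\frac{ds}s .
$$
This transform is unitary onto $L^2(d\lambda/\lambda)$ in each mode. It turns
$\Delta$ into $\lambda$, and $\Lambda$ into
$\frac{1-N}4-\frac12\lambda\partial_\lambda$. For
$L:=\Delta^{-1}\Lambda+\Delta$ we obtain
\begin{equation}\label{ode}
\widehat{Lw}=-\frac1{2\fm}\,\partial_\lambda(\fm\widehat w),\qquad
\fm(\lambda)=\lambda^{(N-1)/2}e^{-\lambda^2}.
\end{equation}
Let $\lambda_0^2=N/4+1$, and let $\Pi$ be the spectral projection onto
$\lambda<\lambda_0$. Define a sequence $\ell(\zeta)$ and a function $I\zeta$ by
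$$
\ell(\zeta)_j=\frac{\int_0^\infty\fm\,\widehat\zeta_j\,d\lambda}
{\int_0^\infty\fm\,d\lambda},\qquad
\widehat{I\zeta}(\lambda)=-\frac{2\cdot1_{\lambda<\lambda_0}}{\fm(\lambda)}
\int_0^\lambda\fm\,\widehat\zeta\,d\lambda' .
$$
By \eqref{ode}, $LI\zeta=\zeta$ on the spectral interval $(0,\lambda_0)$.

\begin{lemma}\label{low}
Put $|\zeta|_*=\|\ell(\zeta)\|_{\ell^2}+\|I\zeta\|_X$. Then
$$|\zeta|_*\le N^C\|\zeta\|_{X^*},\qquad
|\zeta|_*+|\Delta^{-1}\zeta|_*\le e^{-N}\|\zeta\|_1 .$$
\end{lemma}

\begin{proof}
For $\ell$, the first bound follows from the Cauchy-Schwarz inequality and
Stirling's formula. On $(0,\lambda_0)$, the norms of $X$ and $X^*$ are within
factors $N^C$ of the $L^2(d\lambda/\lambda)$ norms with weights $\lambda^{-1/2}$
and $\lambda^{1/2}$. After inserting these weights, $I$ has kernel
$-2\fm_1(\lambda')/\fm_1(\lambda)$ for $\lambda'<\lambda$, where
$\fm_1=\lambda^{N/2}e^{-\lambda^2}$. The logarithmic derivative
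$\lambda\partial_\lambda\log\fm_1=N/2-2\lambda^2$ is at least $-2$ on
$(0,\lambda_0)$ and at least $1$ on $(0,\lambda_0/2)$. So the kernel is
$O(\lambda'/\lambda)$, and Young's inequality gives the first bound for $I$.

Since $\nu_j\ge N-1$, the standard bounds on Bessel functions give
$$|J_{\nu_j}(\xi)|\le\min\{1,(e\xi/2\nu_j)^{\nu_j}\}\le(e\xi/2\nu_j)^{N-1}.$$
Summing over $j$ yields
$\|\widehat\zeta(\lambda)\|_{\ell^2}\le(CR\lambda/N)^{N/2}\|\zeta\|_1$. The
$\fm$-average of $\lambda^{N/2}+\lambda^{N/2-1}$ is at most $(C\sqrt N)^{N/2}$,
and $\lambda_0\le\sqrt N$. So the second bound holds with the constant
$(CR/\sqrt N)^{N/2}$. This is below $e^{-N}$ because $R=O(N^{1/6})$.
\end{proof}

\subsection{The remainder}

Let $\chi(s)$ vanish for $s\le R$ and equal $1$ for $s\ge R(1+1/N)$, with
$|\chi'|+|\chi''|\le N^C$. Put $P=\chi P_0$, so that $\|P\|_\infty\le N^C\eps$.
With all coefficients evaluated at $\theta-\omega\log s$, define
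\begin{gather*}
\mu_0=s^{-3/2}\sum_{k<K}(R/s)^{2k}R^2(k+1)D_{2k+1}^{-1}a_{k+1},\\
Z=s^{-3/2}(R/s)^{2K}z,\qquad
Z_1=s^{-3/2}\sum_{k=K+1}^{3K}(R/s)^{2k}(a^3)_k,\\
E_1=[\Delta,\chi]P_0+(\chi^3-\chi)P_0^3,\qquad
E_2=[\Lambda,\chi]P_0+[\Delta,\chi]\mu_0,\\
E=\chi Z+\chi Z_1+E_1+\Delta^{-1}E_2 .
\end{gather*}
We always have $\Lambda P_0+\Delta\mu_0=0$. If \eqref{rec} holds, then also
$\Delta P_0+P_0^3=\mu_0+Z+Z_1$, and therefore
\begin{equation}\label{error}
\Lambda P+\Delta(\Delta P+P^3)=\Delta E .
\end{equation}

The integral $\int_0^\infty J_\nu(\xi)\xi^{-2i\omega j}d\xi$ has modulus one, by
Weber's formula, and $2K+\frac32=\frac N2$. Hence $\widehat Z_j$ is constant in
$\lambda$, and
\begin{equation}\label{Z}
\widehat Z_j=\ell(Z)_j=R^{-3/2}\kappa_jz_j,\qquad|\kappa_j|=1,\qquad
\|Z\|_{X^*}\le C\eps^2 .
\end{equation}
The functions $E_1,E_2$ are supported in $R\le s\le R(1+1/N)$ and have $L^1$ and
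$L^2$ norms at most $N^C\eps$. Moreover $\|\chi Z_1\|_2\le N^C\eps^3$ and
$$\|(1-\chi)Z\|_1+\|s^{1/2}(1-\chi)Z\|_2\le C\eps^2 .$$
Together with \eqref{hardy}, these bounds give $\|E\|_{X^*}\le N^C\eps$.

Put $\cN(w)=(P+w)^3-P^3$. We wish to solve $Lw+\cN(w)+E=0$. As $L$ is not
positive at low frequencies, we first add a damping term.

\begin{lemma}\label{mono}
Let $y=\Pi y$ and $\|y\|_X\le\eps$. There is a unique $w\in X\cap L^4$ with
\begin{equation}\label{damped}
Lw+\lambda_0^2\Delta^{-1}(\Pi w-y)+\cN(w)+E=0 .
\end{equation}
It satisfies $\|w\|_X^2+\|w\|_4^4\le N^C\eps^2$.
\end{lemma}

\begin{proof}
The operator $\Lambda+N/4$ generates a group of dilations and rotations. This
group is unitary for the norm $\|\Delta^{-1/2}\cdot\|_2$ and strongly continuous
on $X\cap L^4$. So $\Delta^{-1}(\Lambda+N/4)$, with its maximal domain, is a
skew-symmetric maximal monotone operator from $X\cap L^4$ to its dual. The
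remaining terms in $w$ are
$$\mathcal Aw=\Delta^{-1}(\Delta^2-N/4+\lambda_0^2\Pi)w+\cN(w).$$
The operator $\mathcal A$ is bounded, continuous and strictly monotone, and
$$\langle\mathcal Aw,w\rangle\ge N^{-1}\|w\|_X^2+\tfrac14\|w\|_4^4 .$$
On a reflexive space, the sum of a densely defined linear maximal monotone
operator and a bounded continuous coercive monotone operator is onto
\cite[Ch.~3, \S1]{Lio}. This gives existence. Uniqueness follows from strict
monotonicity, and the bound follows by pairing with $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
\emph{Step 1: the fixed point.} Take parameters as in \eqref{set}, and take $y$
and $w$ as in Lemma \ref{mono}. Complete \eqref{map1} by
\begin{equation}\label{map2}
z_j'=z_j-R^{3/2}\kappa_j^{-1}\ell(E+\cN(w))_j,\qquad y'=-I(E+\cN(w)).
\end{equation}
Decompose
\begin{align*}
E+\cN(w)-Z&=\bigl(\chi Z_1+3P^2w\bigr)\\
&\quad+\bigl((\chi-1)Z+E_1+3Pw^2+w^3\bigr)+\Delta^{-1}E_2 .
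\end{align*}
The first bracket has $L^2$ norm at most $N^C\eps^3$. The second bracket and
$E_2$ have $L^1$ norm at most $1$; here we use
$\|w\|_3^3\le\|w\|_2\|w\|_4^2$. By Lemma \ref{low},
$|E+\cN(w)-Z|_*\le N^C\eps^3$. By \eqref{Z}, the contribution of $Z$ to $z'$
cancels $z$. Hence
$$\|z'\|_2\le N^C\eps^3\le\eps^2,\qquad\|y'\|_X\le N^C\eps^2\le\eps .$$
So \eqref{map1} and \eqref{map2} map the set of allowed
$(\rho,\omega,\tilde a,z,y)$ into itself. This set is closed, bounded and convex
in a separable Hilbert space.

The map is weakly sequentially continuous. Indeed, along a weakly convergent
sequence of parameters, the $a_k$ and $P$ converge uniformly and $E$ converges
weakly in $X^*$. A subsequence of the $w$ converges weakly in $X\cap L^4$ and,
by Rellich's theorem, almost everywhere. So $\cN(w)$ converges weakly in
$L^2+L^{4/3}$, a space on which $\ell$ and $I$ are bounded by Lemma \ref{low}.
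The operators $\ell$ and $I$, the group generated by $\Lambda$, and their
adjoints are strongly continuous in $\omega$. We may thus pass to the limit in
\eqref{map1}, in \eqref{map2}, and in \eqref{damped} integrated along the group.
Uniqueness in Lemma \ref{mono} identifies the limit of $w$. The
Schauder-Tychonoff theorem now gives a fixed point.
\medskip

\emph{Step 2: the damping term vanishes.} At the fixed point, \eqref{rec} holds,
$\ell(E+\cN(w))=0$, and $Ly=-(E+\cN(w))$ on $(0,\lambda_0)$. Put
$\zeta=\Pi w-y$. By \eqref{damped} we have
$L\zeta+\lambda_0^2\Delta^{-1}\zeta=0$ on $(0,\lambda_0)$. So by \eqref{ode},
$\fm\widehat\zeta_j=C_j\lambda^{2\lambda_0^2}$ there, with constants $C_j$.

Next, \eqref{ode} and \eqref{damped} show that $\fm\widehat w_j$ has an
integrable derivative on $(0,\infty)$. Its limits at both ends vanish because
$w\in L^2$. Hence $\ell(Lw)=0$. Applying $\ell$ to \eqref{damped} gives
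$\ell(\Delta^{-1}\zeta)=0$, and so all $C_j$ vanish. Thus $Lw+\cN(w)+E=0$. By
\eqref{error}, $U=P+w$ solves \eqref{prof}. Since $a\ne0$ and
$2K+\frac12<\frac N2$, we have $P\notin L^2$. As $w\in L^2$, it follows that
$U\ne0$.
\medskip

\emph{Step 3: the pointwise bound.} Now $N$ is fixed. Let
$H^k_\alpha=s^{-\alpha}H^k(\R\times S^1)$ in the variables $(\log s,\theta)$,
with all modes $j$ allowed. Then $L^2=H^0_{N/2}$ and
$H^2_\alpha\subset s^{-\alpha}L^\infty$. By the formula for $D(\alpha,j)$ and
the Mellin transform, the Green operator $\Delta^{-1}$ maps $H^0_{\alpha+1}$ to
$H^2_\alpha$ for $0<\alpha<N-1$. Also $E\in H^0_\alpha$ for $0<\alpha<N/2$.
Write the equation for $w$ as
$$\Delta w+\cN(w)=-\Psi,\qquad\Psi=(\Lambda-\tfrac12)\Delta^{-1}w+E .$$
Since $w\cN(w)\ge0$, Kato's inequality gives $\Delta|w|\le|\Psi|$.

Suppose $w\in H^0_\alpha$ with $\frac32\le\alpha\le\frac N2$. Then
$\Psi\in H^0_{\alpha-1}$. If moreover $\alpha>2$, then
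$$|w|\le\Delta^{-1}|\Psi|\in H^2_{\alpha-2}.$$
Indeed, the positive part of $|w|-\Delta^{-1}|\Psi|$ is subharmonic, has finite
energy on bounded sets and lies in $L^2$. It vanishes by Caccioppoli's
inequality.

Starting from $\alpha=2K+\frac32$ and iterating, we get $w\in H^0_{3/2}$, and by
interpolation $w\in H^0_{5/2}$. So $\Psi\in H^0_{1/2}\cap H^0_{3/2}$ and
$|w|\le\Delta^{-1}|\Psi|\le Cs^{-1/2}$. Shift the Mellin contour for
$\Delta^{-1}|\Psi|$ from $\operatorname{Re}\alpha=\frac12$ to
$\operatorname{Re}\alpha=-\frac12$. It crosses only the simple zero $\alpha=0$
of $D(\alpha,0)$. Hence $\Delta^{-1}|\Psi|\in\R+H^2_{-1/2}$, and $w$ is bounded
near $s=0$.
\end{proof}

\section{Blowup on a compact edge manifold}

Fix $K$, $\omega$ and $U$ as in Proposition \ref{profile}. The proof of Theorem
\ref{kernel} applies to the exact cone $\mathscr C(F)$, where by scaling the
estimates hold for all $t>0$.

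Consider a bounded, weakly continuous distributional solution of
$\partial_tu+\Delta^2u=\Delta\Xi$ off the tip, with $\Xi$ bounded. It is a mild
solution. To see this, test with $S_{t_1-t}\zeta$, $\zeta\in C_0^\infty$, cut
off at $x\sim r$ and at infinity. The error at the tip is $O(r^{2N-4})$, and the
error at infinity tends to zero by the decay of the kernel. The same argument
works on a compact manifold with this conical tip. In particular the function
$u_*$ of \eqref{ustar} is a continuous mild solution, and
\begin{equation}\label{ubound}
|u_*|\le C(\tau^{1/4}+x)^{-1},\qquad\tau=-t.
\end{equation}

\subsection{The linearized equation}

Let $C_0$ be the space of continuous functions on the completed cone that vanish
at infinity.

\begin{lemma}\label{lin}
There are $\eta\in(0,\frac1{12})$ and $C$ with the following property. For each
$T>0$ there is a linear map which assigns to every $\Psi\in C([-T,0),C_0)$ with
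$\|\Psi\|_\infty\le\tau^{\eta-3/4}$ a solution $v\in C([-T,0),C_0)$ of
$$\partial_tv+\Delta(\Delta v+3u_*^2v+\Psi)=0$$
with $\|v\|_\infty\le C\tau^{\eta-1/4}$.
\end{lemma}

\begin{proof}
By scaling and rotation we may take $T=1$. For $\vartheta\in(0,1)$ put
$$\mathcal Rv=\vartheta^{1/4}v(\sqrt\vartheta\,s,\ \theta+\tfrac\omega2\log\vartheta),$$
with the other angles unchanged. Then $\mathcal Ru_*(\vartheta t)=u_*(t)$. Let
$\mathcal M$ be the homogeneous evolution on $C_0$ from time $-1$ to time
$-\vartheta$, followed by $\mathcal R$. For $t'>0$ the operator
$v\mapsto\Delta S_{t'}(u_*^2v)$ is compact on $C_0$, by \eqref{ubound} and the
kernel estimates. Duhamel's formula then shows that
$\mathcal M-\mathcal RS_{1-\vartheta}$ is compact. So the essential spectral
radius of $\mathcal M$ is at most $C\vartheta^{1/4}$. Fix $\vartheta$ so small
that this is less than $\vartheta^{1/12}$. We can then choose
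$\eta\in(0,\frac1{12})$ such that $\mathcal M$ has no spectrum of modulus
$\vartheta^\eta$. Let $\Pi_\pm$ be the spectral projections for the exterior and
the interior of that circle.

In terms of $v_i=\mathcal R^iv(-\vartheta^i)$, the equation reads
$v_{i+1}=\mathcal Mv_i+\zeta_i$. Here $\zeta_i$ is linear in $\Psi$ and
$\|\zeta_i\|\le C\vartheta^{\eta i}$. A solution of size $O(\vartheta^{\eta i})$
is
$$
v_i=\sum_{0\le k<i}\mathcal M^{i-1-k}\Pi_-\zeta_k
-\sum_{k\ge i}\mathcal M^{i-1-k}\Pi_+\zeta_k .
$$
Solving forward on each interval $[-\vartheta^i,-\vartheta^{i+1}]$ gives $v$.
\end{proof}

\subsection{Proof of Theorem \ref{blowup}}

The torus $F$ bounds a compact manifold. So there is a compact conical manifold
$M$ of dimension $2N$ that agrees with $\mathscr C(F)$ for $x\le3$. It is
admissible, since $B$ is a point, $h=0$ and $\lambda_1>f$. Let $\chi,\chi_1$ be
cutoffs supported in $x<2$ and $x<1$, and equal to $1$ on $x\le1$ and
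$x\le\frac12$, respectively. On $[-T,0)$ we seek $u=\chi(u_*+v)+w$, where $v$ is
defined on the cone and $w$ on $M$. Put
$$\Psi=\chi_1(u^3-u-u_*^3-3u_*^2v),\qquad\Xi=u_*^3+3u_*^2v+\Psi .$$
Then $u$ solves the Cahn-Hilliard equation, provided that $v$ is the solution
assigned to $\Psi$ by Lemma \ref{lin}, and
\begin{equation}\label{outer}
w(t)=-\int_{-T}^tS_{t-t'}\Bigl([\Delta^2,\chi](u_*+v)+[\Delta,\chi]\Xi
+\Delta(u^3-u-\chi\Xi)\Bigr)dt' .
\end{equation}
We solve this system by contraction on the set
$$\|v\|_\infty\le\tau^{\eta-1/4},\qquad\|w\|_\infty\le\tau^{2\eta-1/4},$$
equipped with the corresponding weighted norms.

On the support of $\chi_1$ we have $u=u_*+v+w$. So
$\|\Psi\|_\infty\le C\tau^{2\eta-3/4}$, and the new $v$ is at most
$CT^\eta\tau^{\eta-1/4}$.

All terms in \eqref{outer} are supported in $x\ge\frac12$. There $u_*$ is
bounded by \eqref{ubound}, so $u_*+v=O(\tau^{\eta-1/4})$, while $\Xi$ and
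$u^3-u$ are $O(\tau^{3\eta-3/4})$. The two commutators have orders $3$ and $1$
and are supported away from the tip. Moving all derivatives onto the kernel and
using Theorem \ref{kernel}, we bound the new $w$ by
\begin{align*}
C\int_\tau^T\bigl((\sigma-\tau)^{-3/4}\sigma^{\eta-1/4}
+(\sigma-\tau)^{-1/2}\sigma^{3\eta-3/4}\bigr)d\sigma
&\le C(T^\eta+\tau^{3\eta-1/4})\\
&\le CT^\eta\tau^{2\eta-1/4}.
\end{align*}
All expressions are polynomial in $(v,w)$, and the same estimates give the
Lipschitz constant $CT^\eta$. So for small $T$ there is a fixed point.

The resulting $u\in C([-T,0),\Ci0)$ is a mild solution, and
$\tau^{1/4}\|u(t)\|_\infty\to\|U\|_\infty>0$ as $t\to0$. By Theorem
\ref{global}, $u(t_0)\in\Ci4(\D)$ for $t_0\in(-T,0)$. We take $u_0=u(t_0)$ with
$t_0$ close to $0$, and translate time. This proves the theorem for $m=2N$.

For $m>2N$, take the product of $M$ with a flat torus of dimension $m-2N$. It is
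an admissible edge manifold, and the pullback of $u$ has the required
properties. \qed

\end{document}
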